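\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Ot}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Van}{\operatorname{V}}
\newcommand{\ba}{\backslash}

\title[The representation-spectral converse]{A sharp criterion and generic rigidity for the representation-spectral converse in compact rank one}
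\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J53, 58J50, 22E46}
\keywords{Representation equivalence, $\tau$-spectrum, lens space}

\begin{document}

\begin{abstract}
Let $G/K$ be a compact symmetric space of rank one. Lauret and Miatello found infinitely many $K$-types $\tau$ such that two finite subgroups of $G$ are $\tau$-representation equivalent as soon as the $\tau$-spectra of their quotients agree outside a finite set.
For spheres and for complex and quaternionic projective spaces, we decide exactly which $\tau$ have this property when the dimension is large relative to $\tau$. The criterion is a finite combinatorial condition. Whenever it fails there are counterexamples with cyclic groups, and this happens for $p$-forms on both projective spaces for every $p\geq2$.

In each fixed odd dimension, we prove that for every $\tau$ outside finitely many hyperplanes, $\tau$-isospectral spherical space forms are strongly isospectral. In particular, the spectrum of a single bundle determines a lens space up to isometry.
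\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G/K$ be a compact simply connected symmetric space of rank one, $\tau$ a finite dimensional representation of $K$, and $\Gamma$ a finite subgroup of $G$. The Casimir element $C$ defines a Laplace operator $\Delta_{\tau,\Gamma}$ on the bundle over $\Gamma\ba G/K$ associated to $\tau$. Its multiplicities are
\begin{equation}\label{eq:mult}
\mult_{\Delta_{\tau,\Gamma}}(\lambda)=\sum_{\pi\in\widehat G_\tau:\ \lambda(C,\pi)=\lambda} n_\Gamma(\pi)\,[\tau:\pi].
\end{equation}
Here $n_\Gamma(\pi)=\dim V_\pi^\Gamma$, $[\tau:\pi]=\dim\Hom_K(\tau,\pi)$, the set $\widehat G_\tau$ consists of the $\pi\in\widehat G$ with $[\tau:\pi]\neq0$, and $\lambda(C,\pi)$ is the Casimir eigenvalue of $\pi$.

Two finite subgroups $\Gamma,\Gamma'$ are \emph{$\tau$-representation equivalent} if $n_\Gamma=n_{\Gamma'}$ on $\widehat G_\tau$. Their quotients are then \emph{$\tau$-isospectral}, that is, the multiplicities \eqref{eq:mult} agree for all $\lambda$. Following \cite{LM21}, the \emph{representation-spectral converse} holds for $(G,K,\tau)$ if $\tau$-isospectrality always implies $\tau$-representation equivalence. The \emph{strong} converse holds if agreement for all but finitely many $\lambda$ already implies it. We study the following question.
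\begin{quote}
For which $\tau$ does the (strong) converse hold?
\end{quote}

Pesce \cite{Pe96} proved the converse for trivial $\tau$. Forms on odd dimensional spheres were treated in \cite{GM06} and \cite{LMR15}. The main theorem of Lauret and Miatello \cite[Thm.~1.1]{LM21} states that every $G/K$ has infinitely many $\tau\in\widehat K$ satisfying the strong converse. The later articles \cite{BMS25} and \cite{PS26} deal with related questions in nonpositive curvature.

An eigenvalue is called \emph{tame} in \cite{LM21} if the sum \eqref{eq:mult} runs over a single representation or over a dual pair. The method of that article requires all but finitely many eigenvalues to be tame, and it leaves the remaining $\tau$ open. Its only counterexamples in rank one are pairs of mirror-image lens spaces, which cease to be counterexamples when $\SO(2n)$ is replaced by $\Ot(2n)$. One might therefore expect the converse to hold for all $\tau$ up to automorphisms of $G$.

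Our first theorem disproves this and answers the question in high dimension. A \emph{stable type} is a representation of $K$, possibly reducible, whose highest weights are obtained from fixed lists of integers by inserting zeros (Definition~\ref{def:label}). It makes sense for all large $n$. The representation $\tau_p$ defining $p$-forms is an example.

\begin{theorem}\label{thm:main}
Let $G/K$ be one of
\[
\frac{\SO(n+1)}{\SO(n)},\qquad \frac{\SU(n+1)}{\operatorname{S}(\U(n)\times\U(1))},\qquad \frac{\Sp(n+1)}{\Sp(n)\times\Sp(1)},
\]
and let $\tau$ be a stable type. There is $n_0=n_0(\tau)$ such that, for every $n\geq n_0$, the following are equivalent.
\begin{enumerate}
\item[(a)] The strong converse holds for $(G,K,\tau)$.
\item[(b)] The converse holds for $(G,K,\tau)$.
\item[(c)] Finite cyclic subgroups of $G$ with $\tau$-isospectral quotients are $\tau$-representation equivalent.
\item[(d)] All but finitely many eigenvalues are tame.
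\item[(e)] $\tau$ is separated, in the sense of Definition~\ref{def:sep}.
\end{enumerate}
If \textup{(e)} fails for spheres, then for infinitely many odd $n$ there are counterexamples to \textup{(c)} that act freely on $S^n$.
\end{theorem}

Condition (e) is a finite check that does not involve $n$. For spheres and irreducible $\tau$ with highest weight $\mu$, it says that an integer sequence with $\mu_i\geq\alpha_i\geq\mu_{i+1}$ is determined by the two numbers $\sum\alpha_i$ and $\sum\alpha_i(\alpha_i+1-2i)$.

As a consequence, for $n$ large relative to $p$, the converse for $p$-forms on $P^n(\C)$ or $P^n(\Hy)$ holds if and only if $p\leq1$. The cases $p\geq2$ were left open in \cite{LM21}. We also find that the converse can fail for $(\Ot(2n),\Ot(2n-1))$, which answers a question in \cite[Rem.~4.12]{LM21}.

Our second theorem concerns a fixed dimension. The even dimensional spaces $G/K$ have positive Euler characteristic, so every element of $G$ has a fixed point on them. Nontrivial free actions of subgroups of $G$ therefore occur only on odd dimensional spheres. For such actions, we replace ``infinitely many $\tau$'' by ``all $\tau$ outside finitely many hyperplanes'', and obtain equivalence for all representations of the isometry group.

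\begin{theorem}\label{thm:generic}
For $n\geq2$ and $B\geq1$ there is a constant $C_0=C_0(n,B)$ with the following property. Let $\tau$ be an irreducible representation of $\SO(2n-1)$ whose highest weight $(b_1,\dots,b_{n-1})$ satisfies
\[
b_i-b_{i+1}\geq C_0\qquad(1\leq i\leq n-1,\ b_n:=0).
\]
Let $\Gamma,\Gamma'\subset\SO(2n)$ be finite groups whose point stabilizers in $S^{2n-1}$ have order at most $B$. If the multiplicities \eqref{eq:mult} agree for all but finitely many $\lambda$, then $n_\Gamma(\pi)=n_{\Gamma'}(\pi)$ for every irreducible representation $\pi$ of $\Ot(2n)$. For odd $n$ the same holds for $\SO(2n)$.
\end{theorem}

For $B=1$ the two space forms are thus strongly isospectral, and they are isometric if they are lens spaces. Theorem~\ref{thm:generic} needs no tameness hypothesis (see Remark~\ref{rem:nontame}).

The two theorems do not give a classification in every dimension. The bound $n_0$ produced by our proof is very large, we obtain nothing new for the Cayley plane, and we do not know whether the converse for regular $\tau$ holds without a bound on the stabilizers.

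The implication (d)$\Rightarrow$(a) in Theorem~\ref{thm:main} is due to Lauret and Miatello. The main new step is Theorem~\ref{thm:real}, which constructs cyclic groups with prescribed differences $n_\Gamma-n_{\Gamma'}$ along finitely many strings of representations. It starts from Ikeda's device of deleting a few characters from a complete system of characters \cite{Ik80,Ik88}, and uses congruence lattices as in \cite{LMR16}. We add auxiliary characters that make the outcome depend linearly on the relations imposed. Theorem~\ref{thm:generic} uses the Weyl character formula along strings, as in \cite{LM20}, together with a new uniqueness lemma for sums over lattice points on spheres.

Section~\ref{sec:prelim} collects the facts on strings and characters that we need. Section~\ref{sec:real} contains the construction, and Section~\ref{sec:converse} proves Theorem~\ref{thm:main}. Section~\ref{sec:appl} applies it to each family of spaces. Theorem~\ref{thm:generic} is proved in Section~\ref{sec:forms}, which can be read independently.

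\section{Preliminaries}\label{sec:prelim}

We refer to the three pairs in Theorem~\ref{thm:main} as cases (R), (C) and (H), and put $N=n+1$. Weights are written in the usual coordinates. In case (C) they are integer vectors modulo $(1,\dots,1)$. For a partition $\alpha$ we write
\[
|\alpha|=\sum_i\alpha_i,\qquad \ct\alpha=\frac12\sum_i\alpha_i(\alpha_i+1-2i),\qquad \bar\alpha=(\dots,-\alpha_2,-\alpha_1).
\]
Thus $\ct\alpha$ is the sum of the contents of the boxes of $\alpha$.

\begin{definition}\label{def:label}
A \emph{label} is a triple $\sigma=(j,\alpha,\beta)$ formed by an integer and two partitions. In case (R) we require $j=0$ and $\beta=\emptyset$. In case (H) we require $j\geq0$ and $\beta=\emptyset$. The \emph{height} of $\sigma$ is $|j|+|\alpha|+|\beta|$. Its \emph{dual} is $\sigma^*=(-j,\beta,\alpha)$ in case (C), and $\sigma^*=\sigma$ otherwise.

For $n$ large relative to the height, let $\tau_\sigma\in\widehat K$ and $\pi_{\nu,\sigma}\in\widehat G$ have the following highest weights:
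\[
\begin{array}{lll}
&\tau_\sigma&\pi_{\nu,\sigma}\\ \hline
\text{(R)}&(\alpha,0,\dots,0)&(\nu,\alpha,0,\dots,0)\\
\text{(C)}&(\alpha,0,\dots,0,\bar\beta;\,j)\quad&(a,\alpha,0,\dots,0,\bar\beta,-b)\\
\text{(H)}&(\alpha,0,\dots,0;\,j)&(a,b,\alpha,0,\dots,0).
\end{array}
\]
Here $a+b=\nu$ and $a-b=j$, and $\nu$ runs over the integers that make the weight integral and dominant. A \emph{stable type} is a direct sum of $\tau_\sigma$'s over a finite list of labels independent of $n$.
\end{definition}

For fixed $\sigma$, the $\pi_{\nu,\sigma}$ form a string in the sense of \cite{LM20}. Note that $\pi_{\nu,\sigma}^*=\pi_{\nu,\sigma^*}$.

We next define a function $m_\tau$ on labels, additive in $\tau$. Write $\alpha\prec\mu$ if $\mu_i\geq\alpha_i\geq\mu_{i+1}$ for all $i$, and let $[k]$ be the $(k+1)$-dimensional irreducible representation of $\Sp(1)$. For $\tau=\tau_{(s,\mu,\mu')}$ and $\sigma=(j,\alpha,\beta)$, put $m_\tau(\sigma)=0$ except in the following situations.
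\begin{itemize}
\item[(R)] If $\alpha\prec\mu$, then $m_\tau(\sigma)=1$.
\item[(C)] If $\alpha\prec\mu$, $\beta\prec\mu'$ and $j+|\alpha|-|\beta|=s+|\mu|-|\mu'|$, then $m_\tau(\sigma)=1$.
\item[(H)] If $\mu_i\geq\alpha_i\geq\mu_{i+2}$ for all $i$, then $m_\tau(\sigma)$ is the multiplicity of $[s]$ in $[j]\otimes\bigotimes_{i\geq1}[k_i]$. Here $k_i=\min(\alpha_{i-1},\mu_i)-\max(\alpha_i,\mu_{i+1})$ and $\alpha_0=\infty$.
\end{itemize}
Let $\Sigma(\tau)$ be the support of $m_\tau$, which is finite.

\begin{lemma}\label{lem:branch}
For every stable type $\tau$ there is $d\geq1$ such that the following holds for all large $n$. The labels in $\Sigma(\tau)$ have height at most $d$, and each element of $\widehat G_\tau$ is $\pi_{\nu,\sigma}$ for some $\sigma$ of height at most $d$. If $\sigma$ has height at most $d$ and $\nu\geq3d$, then $[\tau:\pi_{\nu,\sigma}]=m_\tau(\sigma)$.
\end{lemma}

\begin{proof}
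We may assume that $\tau=\tau_{(s,\mu,\mu')}$. In cases (R) and (C), the classical branching laws say that $[\tau:\pi]$ is $1$ if the highest weights interlace and $0$ otherwise. In case (C) the two weights must first be normalized to have the same coordinate sum (see \cite[Lem.~6.1]{LM21}). This gives the conditions above, together with $\nu\geq\mu_1$ in case (R), and $a\geq\mu_1$, $b\geq\mu_1'$ in case (C).

In case (H) we use Tsukamoto's rule \cite{Ts81} (see \cite[Lem.~7.1]{LM21}). It says that $[\tau:\pi_{\nu,\sigma}]=0$ unless $a\geq\mu_1$, $b\geq\mu_2$ and $\mu_i\geq\alpha_i\geq\mu_{i+2}$ for all $i$. When these hold, $[\tau:\pi_{\nu,\sigma}]$ is the multiplicity of $[s]$ in $[a-\max(b,\mu_1)]\otimes\bigotimes[k_i]$, where $k_1$ is now computed with $\alpha_0=b$. Since $\sum k_i\leq\mu_1$, a nonzero multiplicity forces $j\leq s+2\mu_1$. For $b\geq\mu_1$ the multiplicity is $m_\tau(\sigma)$.

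In all cases the heights are bounded independently of $n$. Take $d$ at least as large as this bound, $\mu_1$ and $\mu_1'$. Then $\nu\geq3d$ implies $a,b\geq d$.
\end{proof}

\begin{definition}\label{def:sep}
The \emph{signature} of a label $(j,\alpha,\beta)$ is
\[
\begin{array}{ll}
\text{(R)}&\big(|\alpha|,\ \ct\alpha\big),\\[1mm]
\text{(C)}&\big(|\alpha|+|\beta|,\ j^2+4\ct\alpha+4\ct\beta,\ (j+|\alpha|-|\beta|)^2\big),\\[1mm]
\text{(H)}&\big(|\alpha|,\ (j+1)^2+4\ct\alpha\big).
\end{array}
\]
A stable type $\tau$ is \emph{separated} if any two labels in $\Sigma(\tau)$ with the same signature are equal or dual.
\end{definition}

Dual labels have the same signature, and the signature determines the parity of $j$.

\begin{lemma}\label{lem:cas}
Let $\sigma,\sigma'$ have height at most $d$, and let $n$ be large relative to $d$. If the signatures agree, then $\lambda(C,\pi_{\nu,\sigma})=\lambda(C,\pi_{\nu,\sigma'})$ whenever both sides are defined. Otherwise the two strings share only finitely many eigenvalues. Along each string the eigenvalues increase strictly.
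\end{lemma}

\begin{proof}
The Casimir eigenvalue at the highest weight $\Lambda$ is $\langle\Lambda,\Lambda+2\rho\rangle$. Up to a positive factor and an additive constant depending only on $N$, this gives the following values of $\lambda(C,\pi_{\nu,\sigma})$:
\begin{align*}
\text{(R)}\quad&(\nu+\tfrac N2-1)^2+(N-3)|\alpha|+2\ct\alpha,\\
\text{(C)}\quad&\tfrac12(\nu+N-1)^2+(N-2)(|\alpha|+|\beta|)\\
&\qquad+\tfrac12j^2+2\ct\alpha+2\ct\beta-\tfrac1N(j+|\alpha|-|\beta|)^2,\\
\text{(H)}\quad&\tfrac12(\nu+2N-1)^2+(2N-3)|\alpha|+\tfrac12(j+1)^2+2\ct\alpha.
\end{align*}
Each value is a square in $\nu$ plus a constant depending on $\sigma$. For large $N$, two of these constants agree exactly when the signatures do. Finally, a nonzero number is a difference of two squares of integers or half-integers in only finitely many ways.
\end{proof}

We also need the Jacobi--Trudi formulas for the classical groups. Fix $d$ and put $L=d+2$. Given power series $H$ and $\bar H$, form the following products, with $1\leq i,k\leq L$:
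\begin{equation}\label{eq:JT}
\begin{aligned}
\text{(R)}\quad&\prod_{i<k}(1-z_k/z_i)\prod_{i\leq k}(1-z_iz_k)\prod_iH(z_i),\\
\text{(C)}\quad&\prod_{i<k}(1-z_k/z_i)(1-w_k/w_i)\prod_{i,k}(1-z_iw_k)\prod_iH(z_i)\bar H(w_i),\\
\text{(H)}\quad&\prod_{i<k}(1-z_k/z_i)(1-z_iz_k)\prod_iH(z_i).
\end{aligned}
\end{equation}
Let $\sigma$ have height at most $d$ and let $a,b$ be arbitrary integers. Define $\chi_{a,b,\sigma}[H]$ as the coefficient in \eqref{eq:JT} of
\begin{itemize}
\item[(R)] $z^\lambda$, where $\lambda=(a,\alpha)$;
\item[(C)] $z^\lambda w^{\lambda'}$, where $\lambda=(a,\alpha)$ and $\lambda'=(b,\beta)$;
\item[(H)] $z^\lambda$, where $\lambda=(a,b,\alpha)$.
\end{itemize}
The variables carrying the exponents $a,b$ are called \emph{long}, and the others \emph{short}. In case (R) there is only one long variable. There we always omit $b$ and every condition on $a-b$, and read $a+b$ as $a$.

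Let $N>2L$ and $g\in G$. Put $H(z)=\det(1-zg)^{-1}$ and $\bar H(w)=\det(1-wg^{-1})^{-1}$, computed in the standard complex representation. Then
\begin{equation}\label{eq:char}
\operatorname{tr}\pi_{\nu,\sigma}(g)=\chi_{a,b,\sigma}[H]\qquad(a+b=\nu,\ a-b=j).
\end{equation}
This is the generating function form of the determinantal formulas in \cite[\S24.2]{FH} for (R) and (H), and in \cite{Ko89} for (C).

\section{Cyclic groups with prescribed multiplicities}\label{sec:real}

This section is devoted to the following result.

\begin{theorem}\label{thm:real}
Let $d\geq1$, and let $c$ be a nonzero integer valued function on the labels of height at most $d$. Assume that $c(\sigma^*)=c(\sigma)$ and that $j$ has constant parity on the support of $c$. For every sufficiently large $n$ there are finite cyclic subgroups $\Gamma,\Gamma'$ of $G$ of the same order, and a function $D$ on $\Z$ vanishing for $\nu<3d$, such that
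\begin{equation}\label{eq:real}
n_\Gamma(\pi_{\nu,\sigma})-n_{\Gamma'}(\pi_{\nu,\sigma})=c(\sigma)D(\nu)
\end{equation}
for all $\pi_{\nu,\sigma}$ with $\sigma$ of height at most $d$. If $c(\sigma)\neq0$, then \eqref{eq:real} is nonzero for some $\nu$.

In case (R), the groups can be chosen to act freely on $S^n$ for all $n$ in an infinite arithmetic progression of odd numbers.
\end{theorem}

We first find a linear form on Laurent polynomials in $r$ variables that has the required values. We then realize this form as the difference of two group averages.

Fix a prime $\ell>20L$ and an integer $r\geq2L\ell$. Put $\kappa=2$ in case (H) and $\kappa=1$ otherwise. Let $\nu_0$ be that one of the two integers $\kappa r-(\ell\pm1)/2$ which has the parity of $j$ on the support of $c$. Put $\nu_1=2\kappa r+2-\nu_0$, so that $3d<\nu_0<\nu_1$.

\subsubsection*{The linear form}
For $x=(x_1,\dots,x_r)$ define
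\begin{align*}
\text{(R), (H)}\quad&H_0(z)=\prod_m(1-zx_m)(1-z/x_m),\\
\text{(C)}\quad&H_0(z)=\prod_m(1-zx_m),\qquad \bar H_0(w)=\prod_m(1-w/x_m).
\end{align*}
Let $\mathcal V$ be the space of rational Laurent polynomials in $x$ with exponents in $[-L,L]^r$ that are invariant under permutations and, in cases (R) and (H), under each inversion $x_m\mapsto x_m^{-1}$. It contains every $\chi_{a,b,\sigma}[H_0]$. The orbit sums $M_\eta$ of the monomials $x^\eta$ form a basis of $\mathcal V$.

\begin{lemma}\label{lem:dual}
For each $\sigma=(j,\alpha,\beta)$ in the support of $c$ there is a linear form $\delta_\sigma$ on $\mathcal V$ with the following properties.
\begin{enumerate}
\item[(i)] Let $\sigma'=(j',\alpha',\beta')$ have height at most $d$, and let $a-b\equiv j'\pmod\ell$. Then $\delta_\sigma(\chi_{a,b,\sigma'}[H_0])=0$ unless $\sigma'=\sigma$ and $a-b=j$. In that case the value is $\mathbf 1_{a+b=\nu_0}-\mathbf 1_{a+b=\nu_1}$.
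\item[(ii)] We have $\delta_\sigma(M_\eta)=0$ if $\eta=0$. The same holds in case (C) if all coordinates of $\eta$ are equal, and in case (R) if $\|\eta\|_1<\nu_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin as in the classical proof of the dual Cauchy identities. Write $\Van$ for the Vandermonde determinant and $\tilde u=u+u^{-1}$. In cases (R) and (H),
\[
(1-z_k/z_i)(1-z_iz_k)=z_k(\tilde z_k-\tilde z_i),\qquad H_0(z)=z^r\prod_m(\tilde z-\tilde x_m).
\]
Using these identities and their analogues in case (C), we find that for $H=H_0$ the product \eqref{eq:JT} equals, up to a fixed sign,
\begin{align*}
\text{(R)}\quad&\prod_iz_i^{r+i}(z_i-z_i^{-1})\cdot\Van(\tilde z,\tilde x)/\Van(\tilde x),\\
\text{(C)}\quad&\prod_iz_i^{r+L+i-1}w_i^{i-L}\cdot\Van(z^{-1},w,x)/\big((x_1\cdots x_r)^L\Van(x)\big),\\
\text{(H)}\quad&\prod_iz_i^{r+i-1}\cdot\Van(\tilde z,\tilde x)/\Van(\tilde x).
\end{align*}
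Write the Vandermonde determinant in the numerator as $\det(\phi_t(u))$, where $u$ runs over the variables and $t$ over the integer interval $\mathcal R$ below. Attach to $(a,b,\sigma')$ the multiset $\mathcal I$ in the last column:
\[
\begin{array}{llll}
&\phi_t(u)&\mathcal R&\mathcal I\\ \hline
\text{(R)}&\frac{u^t-u^{-t}}{u-u^{-1}}&[1,r+L]&|\lambda_i-i-r|\\
\text{(C)}&u^t&[0,r+2L-1]&r+L+i-1-\lambda_i,\ \ \lambda_i'+L-i\\
\text{(H)}&u^t+u^{-t}&[0,r+L-1]&|\lambda_i-i+1-r|.
\end{array}
\]
In case (H) we take $\phi_0=1$. By Laplace expansion, $\chi_{a,b,\sigma'}[H_0]=0$ unless $\mathcal I$ consists of distinct elements of $\mathcal R$. When it does, $\chi_{a,b,\sigma'}[H_0]=\pm\psi_{\mathcal I}$, where $\psi_{\mathcal I}$ is the minor $\det(\phi_t(x_m))_{t\in\mathcal R\smallsetminus\mathcal I}$ divided by the displayed denominator. These minors form a basis of the alternating polynomials of the relevant degrees. Hence the $\psi_{\mathcal I}$, taken over all subsets of $\mathcal R$ of the given size, form a basis of $\mathcal V$.

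Let $a_0+b_0=\nu_0$ and $a_0-b_0=j$, and let $\mathcal I_0$ be attached to $(a_0,b_0,\sigma)$. For any label of height at most $d$, the short variables give distinct indices in $\mathcal R$ at distance less than $2L$ from an end of $\mathcal R$, and these indices determine the partitions in the label. By the choice of $\ell$, $r$ and $\nu_0$, the long variables give distinct indices of $\mathcal I_0$ at distance more than $2L$ from both ends. Define $\delta_\sigma$ to be $1$ on $\chi_{a_0,b_0,\sigma}[H_0]=\pm\psi_{\mathcal I_0}$ and $0$ on every other $\psi_{\mathcal I}$.

To prove (i), suppose that $(a,b,\sigma')$ has multiset $\mathcal I_0$. Its long indices must be those of $\mathcal I_0$, so the short indices match too, and $\alpha'=\alpha$, $\beta'=\beta$. We list the possibilities for $(a,b)$.

In case (R), $a-1-r=\pm(\nu_0-1-r)$, so $a=\nu_0$ or $a=\nu_1$. The two coefficients are opposite because $u^t-u^{-t}$ is odd in $t$.

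In case (C), the two long indices are either unchanged or interchanged. Thus $(a,b)$ is $(a_0,b_0)$ or $(r+1-b_0,r+1-a_0)$. The interchange reverses the sign.

In case (H), put $(p,p')=(a-r,b-1-r)$, and define $(p_0,p_0')$ likewise. Then $(p,p')$ is a signed permutation of $(p_0,p_0')$. So $a-b+1=p-p'$ is one of $\pm(j+1)$ and $\pm(2r+1-\nu_0)$, and $2r+1-\nu_0$ is within $2$ of $\ell/2$. Of these four numbers, only $j+1$ can be congruent to $j'+1$ modulo $\ell$. Hence $(p,p')$ is $(p_0,p_0')$ or $(-p_0',-p_0)$. The second choice has $a+b=\nu_1$ and reverses the sign.

In cases (C) and (H) we found $a-b=j$, and then the congruence gives $j'=j$. This proves (i).

For (ii), note that $\mathcal R\smallsetminus\mathcal I_0$ is not an interval. On the other hand $1$, and in case (C) each power of $x_1\cdots x_r$ in $\mathcal V$, is $\pm\psi_{\mathcal I}$ for a set $\mathcal I$ whose complement is an interval.

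In case (R), regard the $\psi_{\mathcal I}$ as polynomials in $\tilde x$. Their parts of top degree are distinct Schur polynomials, up to sign. So $M_\eta$, which has degree $\|\eta\|_1$, is a combination of $\psi_{\mathcal I}$'s of degree at most $\|\eta\|_1$. The degree of $\psi_{\mathcal I_0}$ is $\nu_0+|\alpha|$, and (ii) follows.
\end{proof}

Put $\delta=c_0\sum_\sigma c(\sigma)\delta_\sigma$, where $c_0$ is a positive integer making every $\delta(M_\eta)$ an integer. Listing each orbit $|\delta(M_\eta)|$ times, we get
\begin{equation}\label{eq:delta}
\delta(f)=\sum_{i=1}^S\varsigma_i\,[x^{\eta^i}]f\qquad(f\in\mathcal V).
\end{equation}
Here $\varsigma_i=\pm1$, $\eta^i\in[-L,L]^r$, and the brackets extract a coefficient. Each $\eta^i$ may be replaced by any point of its orbit. By Lemma~\ref{lem:dual}(ii) we can arrange that $\eta^i_1\neq\eta^i_2$. Since $2L<\ell$, this gives
\begin{equation}\label{eq:eta12}
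\eta^i_1\not\equiv\eta^i_2\pmod\ell.
\end{equation}

In case (R) we can ask for more. There $\|\eta^i\|_1\geq\nu_0\geq L(\ell+1)$, so at least $\ell-1$ of the coordinates $\eta^i_3,\dots,\eta^i_r$ are nonzero modulo $\ell$. By the Cauchy--Davenport theorem, their signed sums cover $\Z/\ell$. Put $e=1$ in case (R) and $e=0$ otherwise. Then in all cases we may assume that
\begin{equation}\label{eq:etasum}
e\sum_m\eta^i_m\equiv0\pmod\ell.
\end{equation}

\subsubsection*{The congruence lattice}
Let $\mathcal E=\{-\kappa,\dots,\kappa\}^S$. In $\Z^r\times\Z^{\mathcal E}$ consider the box $\mathcal Q=[-L,L]^r\times[-\kappa,\kappa]^{\mathcal E}$ and the vectors
\[
\rho^i=\big(\eta^i,(\epsilon_i)_{\epsilon\in\mathcal E}\big)\qquad(1\leq i\leq S).
\]
In case (C) we add the vector $\rho^0=(1,\dots,1)$.

The only points of $\mathcal Q$ in the real span of these vectors are $0$ and the $\pm\rho^i$. Indeed, the $\epsilon$-coordinate of $\sum t_i\rho^i$ is $t_0+\sum_{i\geq1}t_i\epsilon_i$, where $t_0=0$ outside case (C). Taking $\epsilon$ to be zero or a unit vector shows that all $t_i$ are integers. Maximizing over $\epsilon$ gives $|t_0|+\kappa\sum_{i\geq1}|t_i|\leq\kappa$, which proves the assertion.

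Choose an integer vector $(v,u)$ that is orthogonal to the $\rho^i$ and to no point of $\mathcal Q$ outside their span. Let $q>\ell$ be a prime larger than the absolute values of all its scalar products with points of $\mathcal Q$. Then
\begin{equation}\label{eq:lattice}
\{\rho\in\mathcal Q:\ (v,u)\cdot\rho\equiv0\ (\mathrm{mod}\ q)\}=\{0\}\cup\{\pm\rho^i\}_i.
\end{equation}
In particular, no coordinate of $(v,u)$ is divisible by $q$.

\subsubsection*{The groups}
Let $A=\{(\omega,\xi):\omega^{\ell^2}=\xi^q=1\}$, a cyclic group of odd order. Define characters of $A$ by
\[
x_m=\omega^{e+\ell\mathbf 1_{m=1}}\xi^{v_m},\qquad x_m'=\omega^{e+\ell\mathbf 1_{m=2}}\xi^{v_m},\qquad y_\epsilon=\omega^{f_\epsilon}\xi^{u_\epsilon/\ell},
\]
where the division by $\ell$ is modulo $q$ and the integers $f_\epsilon$ are still to be chosen. Put $Y_\epsilon=y_\epsilon^\ell$. For $i\geq1$ we have $(x,Y)^{\rho^i}=\omega^{\varphi_i}$ and $(x',Y)^{\rho^i}=\omega^{\varphi_i'}$, with
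\[
\varphi_i=e\sum_m\eta^i_m+\ell\eta^i_1+\ell\sum_\epsilon f_\epsilon\epsilon_i,\qquad \varphi_i'=\varphi_i+\ell(\eta^i_2-\eta^i_1).
\]
By \eqref{eq:eta12} and \eqref{eq:etasum}, these are multiples of $\ell$ that differ modulo $\ell^2$.

Take $f_\epsilon=1$ unless $\epsilon$ is zero or plus or minus a unit vector. Then $\sum_\epsilon f_\epsilon\epsilon_i$ is the difference of the values of $f$ at the $i$th unit vector and at its negative. We can choose these two values prime to $\ell$ so that $\ell^2\mid\varphi_i$ if $\varsigma_i=1$, and $\ell^2\mid\varphi_i'$ if $\varsigma_i=-1$. For a multiple $\varphi$ of $\ell$, the sum of $\omega^\varphi$ over the primitive $\ell^2$-th roots of unity is $\ell^2-\ell$ if $\ell^2\mid\varphi$, and $-\ell$ otherwise. Hence
\begin{equation}\label{eq:phase}
\sum_{\omega\text{ primitive}}\big(\omega^{\pm\varphi_i}-\omega^{\pm\varphi_i'}\big)=\varsigma_i\ell^2.
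\end{equation}
In case (C), choose $f_0$ so that $(x,Y)^{\rho^0}=(x',Y)^{\rho^0}=1$. In the other cases put $f_0=1$.

Consider the representation
\[
W=\bigoplus_{m=1}^rx_m\ \oplus\ \bigoplus_{\epsilon\in\mathcal E}\bigoplus_{k=0}^{\ell-1}\omega^{\ell k}y_\epsilon
\]
of $A$. In case (R), replace $W$ by $W\oplus\overline W$. Define $W'$ in the same way with $x'$ in place of $x$. Let $F$ be the sum of $t_1$ copies of the regular representation $\Reg_A$ and $t_2$ copies of $\bigoplus_{k=0}^{\ell-1}\omega^{\ell k}$, where $t_1>\dim W$ is fixed and $t_2\geq0$. Define $U$ and $U'$ by
\[
U\oplus W\simeq F\simeq U'\oplus W'.
\]
These are faithful representations of the same dimension $N$.

In case (R) they are real, and they have determinant one because $|A|$ is odd. In case (C) they have determinant one because $\det F=1$ and $\det W=\det W'=(x,Y)^{\rho^0}=1$. In case (H) we use the inclusion $\U(N)\subset\Sp(N)$. So the images of $U$ and $U'$ are cyclic subgroups $\Gamma$ and $\Gamma'$ of $G$.

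Modulo $\ell$, the dimension $N$ is $-2r$ in case (R) and $-r$ otherwise. Raising $t_2$ by one raises $N$ by $\ell$. Using $\ell$ consecutive values of $r$, we therefore reach every sufficiently large $N$.

In case (R), all characters in $W$ and $W'$ are faithful. We may then take for $F$ any large multiple of the sum of all faithful characters of $A$. With this choice $\Gamma$ and $\Gamma'$ act freely on the sphere, and $N$ runs over an arithmetic progression of even numbers.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The left side of \eqref{eq:real} is the average over $A$ of
\begin{equation}\label{eq:diff}
\operatorname{tr}\pi_{\nu,\sigma}(U(\omega,\xi))-\operatorname{tr}\pi_{\nu,\sigma}(U'(\omega,\xi)).
\end{equation}
If $\omega^\ell=1$, then $x'=x$. If $\xi=1$, then $x'$ is a permutation of $x$. In both situations \eqref{eq:diff} vanishes by \eqref{eq:char}. So only the generators of $A$ contribute.

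For either choice of $F$, the polynomial $\det(1-zF(\omega,\xi))$ is the same for all generators, and it is a polynomial in $z^\ell$. Moreover $\prod_k(1-z\omega^{\ell k}y_\epsilon)=1-z^\ell Y_\epsilon$ for primitive $\omega$. Thus, at a generator, $H/H_0$ is a power series in $z^\ell$ with constant term $1$, and the same holds for $\bar H/\bar H_0$. A short variable involves only coefficients of $H$ or $\bar H$ of degree at most $d+L<\ell$, so these extra factors do not affect it.

Let $Z,Z'$ be the $\ell$-th powers of the long variables. Their extra factors multiply to
\[
P(Z)P(Z')\prod_\epsilon Q(Y_\epsilon)=\sum_{k,k'\geq0}\theta_{k,k'}(Y)Z^kZ'^{k'},
\]
where $P$ is a fixed power series with $P(0)=1$, and
\begin{align*}
\text{(R)}\quad&Q(Y)=(1-ZY)(1-Z/Y),\\
\text{(C)}\quad&Q(Y)=(1-ZY)(1-Z'/Y),\\
\text{(H)}\quad&Q(Y)=(1-ZY)(1-Z/Y)(1-Z'Y)(1-Z'/Y).
\end{align*}
In case (R), $Z'$ and $k'$ are omitted. At a generator, \eqref{eq:diff} therefore equals $\Phi(x,Y)-\Phi(x',Y)$, where
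\[
\Phi(x,Y)=\sum_{k,k'}\theta_{k,k'}(Y)\,\chi_{a-\ell k,\,b-\ell k',\,\sigma}[H_0].
\]
This is a Laurent polynomial with exponents in $\mathcal Q$, symmetric in $x$.

By this symmetry, $\Phi(x,Y)-\Phi(x',Y)$ vanishes at $\xi=1$, so we may sum it over all $\xi$. By \eqref{eq:lattice}, only the exponents $0$ and $\pm\rho^i$ survive. The exponents $0$ and $\pm\rho^0$ contribute equally for $x$ and $x'$. Summing over primitive $\omega$ with \eqref{eq:phase} and dividing by $\ell^2q$, we obtain
\begin{equation}\label{eq:coef}
n_\Gamma(\pi_{\nu,\sigma})-n_{\Gamma'}(\pi_{\nu,\sigma})=\sum_{i=1}^S\varsigma_i\big([(x,Y)^{\rho^i}]\Phi+[(x,Y)^{-\rho^i}]\Phi\big).
\end{equation}

Write $Q(Y)=\sum_{|t|\leq\kappa}Q_tY^t$. For each $i$, the coordinate $\epsilon_i$ takes each of its values exactly $T=(2\kappa+1)^{S-1}$ times on $\mathcal E$. So the coefficient of $\prod_\epsilon Y_\epsilon^{\pm\epsilon_i}$ in $P(Z)P(Z')\prod_\epsilon Q(Y_\epsilon)$ is
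\[
R=P(Z)P(Z')\prod_{|t|\leq\kappa}Q_t^T=\sum_{k,k'}R_{k,k'}Z^kZ'^{k'},
\]
which depends neither on $i$ nor on the sign. Put $\delta^\vee(f)=\delta(f(x^{-1}))$. By \eqref{eq:delta}, the right side of \eqref{eq:coef} is
\[
\sum_{k,k'}R_{k,k'}\,(\delta+\delta^\vee)\big(\chi_{a-\ell k,\,b-\ell k',\,\sigma}[H_0]\big).
\]
In cases (R) and (H) we have $\delta^\vee=\delta$. In case (C), inverting $x$ takes $\chi_{a,b,\sigma}[H_0]$ to $\chi_{b,a,\sigma^*}[H_0]$, and $c(\sigma^*)=c(\sigma)$. Lemma~\ref{lem:dual}(i) now shows that only the terms with $k=k'$ contribute, and it gives \eqref{eq:real} with
\[
D(\nu)=2c_0\sum_{k\geq0}R_{k,k}\big(\mathbf 1_{\nu=\nu_0+2\ell k}-\mathbf 1_{\nu=\nu_1+2\ell k}\big).
\]
In case (R), read $R_k$ for $R_{k,k}$ and $\ell k$ for $2\ell k$. Clearly $D(\nu)=0$ for $\nu<\nu_0$.

It remains to see that $D\neq0$. In cases (R), (C) and (H), the homogeneous part of lowest degree of $R$ is respectively
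\[
Z^{2T},\qquad (ZZ')^T,\qquad (ZZ')^{2T}(Z+Z')^{2T}.
\]
So some $R_{k,k}$ is nonzero. For the least such $k$ we get $D(\nu_0+2\ell k)=2c_0R_{k,k}\neq0$, because $\nu_1>\nu_0$. This value of $\nu$ occurs in the string of every $\sigma$ in the support of $c$.
\end{proof}

\section{The representation-spectral converse}\label{sec:converse}

We use the following strong multiplicity one theorem.

\begin{theorem}[{\cite[Thm.~1.1]{LM20}}]\label{thm:SMO}
Let $G$ be a compact connected semisimple Lie group, $K$ a closed subgroup and $\tau$ a finite dimensional representation of $K$. If two finite subgroups satisfy $n_\Gamma(\pi)=n_{\Gamma'}(\pi)$ for all but finitely many $\pi\in\widehat G_\tau$, then they satisfy it for all $\pi\in\widehat G_\tau$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d$ as in Lemma~\ref{lem:branch}. Up to a finite set, $\widehat G_\tau$ is the union of the strings with labels in $\Sigma(\tau)$. Hence (d) and (e) are equivalent by Lemma~\ref{lem:cas}.

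The implication (d)$\Rightarrow$(a) is the argument of \cite[Thm.~3.7]{LM21}. Since $n_\Gamma(\pi)=n_\Gamma(\pi^*)$, the multiplicity of a tame eigenvalue $\lambda(C,\pi)$ determines $n_\Gamma(\pi)$, and Theorem~\ref{thm:SMO} applies. The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are trivial.

Suppose that (e) fails. Choose $\sigma_1,\sigma_2\in\Sigma(\tau)$ with the same signature such that the sets $O_i=\{\sigma_i,\sigma_i^*\}$ are disjoint. Put $m_i=\sum_{\sigma\in O_i}m_\tau(\sigma)>0$. Let $c$ be $m_2$ on $O_1$, $-m_1$ on $O_2$, and $0$ elsewhere. This function satisfies the hypotheses of Theorem~\ref{thm:real}, which provides $\Gamma$, $\Gamma'$ and $D$ for all large $n$.

By \eqref{eq:real} and Lemma~\ref{lem:branch}, the functions $n_\Gamma$ and $n_{\Gamma'}$ agree on $\widehat G_\tau$ except possibly at the $\pi_{\nu,\sigma}$ with $\sigma\in O_1\cup O_2$ and $\nu\geq3d$. For fixed $\nu$, these representations have the same Casimir eigenvalue by Lemma~\ref{lem:cas}. Their total contribution to the difference of the multiplicities \eqref{eq:mult} is
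\[
D(\nu)\sum_\sigma c(\sigma)m_\tau(\sigma)=D(\nu)(m_2m_1-m_1m_2)=0.
\]
So the quotients are $\tau$-isospectral. For some $\nu\geq3d$, however, the representation $\pi_{\nu,\sigma_1}\in\widehat G_\tau$ has $n_\Gamma\neq n_{\Gamma'}$. Thus (c) fails. The assertion about free actions follows from the last part of Theorem~\ref{thm:real}.
\end{proof}

\begin{remark}\label{rem:aut}
For large $n$, every automorphism of $G$ takes $\pi_{\nu,\sigma_1}$ to itself or to its dual. So no automorphism takes $\Gamma$ to $\Gamma'$. In particular the lens spaces obtained here are not isometric, unlike those of \cite[Thm.~4.8]{LM21}.
\end{remark}

\section{Spheres and projective spaces}\label{sec:appl}

We begin with spheres, where a label is just a partition.

\begin{corollary}\label{cor:sphere}
Let $\mu$ be a partition and let $n$ be large relative to $\mu$.
\begin{enumerate}
\item[(i)] If $\mu$ has at most two distinct nonzero parts, the strong converse holds for $(\SO(n+1),\SO(n),\tau_\mu)$.
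\item[(ii)] If $\mu=(b,3,1)$ with $b\geq4$, the converse fails for this triple. It also fails for $(\Ot(n+1),\Ot(n))$ and either extension of $\tau_\mu$. For infinitely many odd $n$ it fails among lens spaces.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the partitions $\alpha\prec\mu$ vary in at most two rows. Two of them with the same size differ by moving boxes from the lower row to the upper one, and this strictly increases $\ct\alpha$.

In (ii), the partitions $(4,1,1)$ and $(3,3)$ lie in $\Sigma(\tau_\mu)$ and both have signature $(6,3)$. This coincidence was noticed in \cite[Ex.~4.5]{LM21}. Passing to the full orthogonal groups does not change $\Delta_{\tau,\Gamma}$. Each $\pi\in\widehat G_{\tau_\mu}$ extends to a representation of $\Ot(n+1)$ that contains the given extension of $\tau_\mu$, so the same groups remain inequivalent.
\end{proof}

\begin{example}\label{ex:lms}
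In case (C), let $\tau$ have label $(s,1^l,1^m)$ with $l,m\geq1$. The set $\Sigma(\tau)$ has four elements. The only two with the same value of $|\alpha|+|\beta|$ are $(s-1,1^l,1^{m-1})$ and $(s+1,1^{l-1},1^m)$. The second entries of their signatures differ by $4(s+l-m)$, and they are dual exactly when $l=m$ and $s=0$. So for large $n$ the converse fails if and only if $s=m-l\neq0$. These are the bundles of primitive $(l,m)$-forms with $l\neq m$.

These cases must therefore be excluded from the statement of \cite[Thm.~6.3]{LM21}. For $(l,m,s)=(2,1,-1)$, the coincidence of eigenvalues is already recorded in \cite[Ex.~6.8]{LM21}. The main theorem of that article is not affected.
\end{example}

\subsubsection*{Applications to $p$-spectra}
The representation $\tau_p$ is a stable type. In case (C) this follows from the Lefschetz decomposition. In case (H) it follows from the decomposition
\[
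\textstyle\bigwedge^p(\C^{2n}\otimes\C^2)=\bigoplus_{|\lambda|=p}S_\lambda\C^{2n}\otimes S_{\lambda^t}\C^2
\]
and Littlewood's restriction rule.

\begin{corollary}\label{cor:pforms}
Let $p\geq0$ and let $n$ be large relative to $p$. On $P^n(\C)$ and on $P^n(\Hy)$, the converse for $\tau_p$ holds if and only if $p\leq1$.
\end{corollary}

\begin{proof}
For $p\leq1$ see \cite[Thms.~6.7 and 7.5]{LM21}. Let $p\geq2$. Since $m_{\tau_\sigma}(\sigma)=1$, the label of every constituent of $\tau_p$ lies in $\Sigma(\tau_p)$.

In case (C), two such labels are $(-p,1^p,\emptyset)$ and $(2-p,1^{p-1},(1))$. They are not dual, and both have signature $(p,\,2p-p^2,\,0)$.

In case (H), two such labels are $(p,1^p,\emptyset)$ and $(p-2,(2,1^{p-2}),\emptyset)$. Both have signature $(p,\,1+4p-p^2)$.

So $\tau_p$ is not separated, and Theorem~\ref{thm:main} applies.
\end{proof}

Lauret \cite[Question~1.1]{La17} asks in which sets of degrees two manifolds, and in particular two lens spaces, can be isospectral on forms. The ``hole obstruction'' of \cite{Ik88,LMR15} says that, for lens spaces, such a set $I$ satisfies
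\begin{equation}\label{eq:hole}
1\in I\Rightarrow0\in I,\qquad p-1,\,p+1\in I\Rightarrow p\in I.
\end{equation}
Ikeda \cite{Ik88} found lens spaces that are isospectral in degrees $0,\dots,p$ but not in degree $p+1$. In any bounded range of degrees, \eqref{eq:hole} turns out to be the only restriction.

\begin{corollary}
Let $I\subset\{0,\dots,d\}$ satisfy \eqref{eq:hole}. In infinitely many dimensions there are two lens spaces that, for $0\leq p\leq d$, are isospectral on $p$-forms if and only if $p\in I$.
\end{corollary}

\begin{proof}
Put $c(1^p)=0$ if $p\in I$ or $p+1\in I$, and $c=1$ on all other partitions of size at most $d+1$. Apply the last part of Theorem~\ref{thm:real}. We have $\Sigma(\tau_0)=\{\emptyset\}$ and $\Sigma(\tau_p)=\{1^{p-1},1^p\}$ for $p\geq1$, so each $\tau_p$ is separated. Hence the lens spaces are $\tau_p$-isospectral exactly when $c$ vanishes on $\Sigma(\tau_p)$. By \eqref{eq:hole}, this is equivalent to $p\in I$.
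\end{proof}

\section{Spherical space forms}\label{sec:forms}

We now fix the dimension and prove Theorem~\ref{thm:generic}. The notation of this section is independent of the previous ones.

Say that $h:\Z^d\to\C$ has \emph{complexity at most $J$} if there is a polynomial $F$ of degree at most $J$, with $F(0)\neq0$, such that $F(S_i)h=0$ for each coordinate shift $S_i$. If such a function vanishes on $J$ consecutive hyperplanes $x_i=\text{const}$, then it is zero.

\begin{lemma}\label{lem:corner}
For $d,J\geq1$ there is $C_0$ with the following property. Let $p_1,\dots,p_d$ be integers with $p_i-p_{i+1}\geq C_0$ for $1\leq i\leq d$, where $p_{d+1}=0$. Let
\[
\mathcal B=\{x\in\Z^d:\ p_{i+1}<x_i\leq p_i\text{ for }i<d,\ \ |x_d|\leq p_d\}.
\]
If $h$ has complexity at most $J$, is even in $x_d$, and satisfies $\sum_{x\in\mathcal B}h(x)t^{|x|^2}=0$ as a polynomial in $t$, then $h=0$.
\end{lemma}

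\begin{proof}
Otherwise there is a sequence of counterexamples $(p,h)$ along which every $p_i-p_{i+1}$ tends to infinity. We pass to subsequences freely. By a diagonal argument, we may assume that for each $u\in\Z^d$ the integer $p\cdot u$ is either eventually constant or tends to infinity in absolute value. The vectors of the first kind form a subgroup $\Lambda$ with $\mathbb R\Lambda\cap\Z^d=\Lambda$. The eventual value of $p\cdot u$ is additive on $\Lambda$, so it is $O(|u|)$. No difference of two distinct coordinate vectors lies in $\Lambda$.

Put $E_i(y)=p_i^2-(p_i-y)^2=y(2p_i-y)$, which is increasing on $[0,p_i]$. Define
\[
\Theta_i(t)=\sum_{x_1,\dots,x_i}h(x)\,t^{\sum_{k\leq i}E_k(p_k-|x_k|)},
\]
where $x_1,\dots,x_i$ run over their ranges in $\mathcal B$. The coefficients of $\Theta_i$ are functions of $(x_{i+1},\dots,x_d)\in\Z^{d-i}$ of complexity at most $J$. We have $\Theta_0=h\neq0$ and $\Theta_d=0$. We reach a contradiction by proving the following by induction on $i$: along a subsequence $\Theta_i\neq0$, and the lowest exponents $o_k$ of the $\Theta_k$ satisfy
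\[
o_k-o_{k-1}\leq c\,p_k\qquad(1\leq k\leq i)
\]
for some constant $c$.

Assume this for some $i<d$. Each exponent of $\Theta_k$ is an exponent of $\Theta_{k-1}$ plus a value of $E_k$. So any exponent $e$ of $\Theta_i$ can be written as $\sum_{k\leq i}E_k(y_k)$ with $0\leq y_k\leq p_k$, in such a way that the $k$th partial sum is $o_k+f_k$ with $f_k\geq0$. Then $f_0=0$ and $f_k\geq f_{k-1}+E_k(y_k)-c\,p_k$. Divide by $p_k$, use $p_k\leq p_{k-1}$, and sum over $k$. This gives
\begin{equation}\label{eq:depth}
\sum_{k\leq i}y_k\Big(2-\frac{y_k}{p_k}\Big)\leq\frac{e-o_i}{p_i}+ic\qquad(i\geq1).
\end{equation}
In particular $o_i=\sum E_k(y_k^0)$ with $y^0$ bounded, and we may take $y^0$ constant.

Call an integer $Y\geq0$ \emph{bad} if, for infinitely many terms of the sequence,
\begin{equation}\label{eq:bad}
o_i+E_{i+1}(Y)=e+E_{i+1}(Y')
\end{equation}
for some exponent $e>o_i$ of $\Theta_i$ and some integer $Y'\in[0,p_{i+1}]$. We claim that only finitely many $Y$ are bad. For $i=0$ none is, so let $i\geq1$.

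Let $Y$ be bad and put $D=Y-Y'$. Then $D\geq1$ and $e-o_i\leq2Dp_i$. By \eqref{eq:depth}, the vector $y$ attached to $e$ is bounded in terms of $Y$. So one pair $(y,Y')$ occurs for infinitely many terms, and we fix it. Letting $p_k\to\infty$ in \eqref{eq:depth} gives
\begin{equation}\label{eq:onenorm}
\|y\|_1\leq D+ic/2.
\end{equation}
With $u=(y-y^0,-D,0,\dots,0)$, equation \eqref{eq:bad} reads
\[
2\,p\cdot u=|y|^2-|y^0|^2-D^2-2DY'.
\]
The right side is fixed, so $u\in\Lambda$. Therefore
\[
|y|^2=D^2+2DY'+O(D),
\]
with an implied constant independent of $Y$. Comparing with \eqref{eq:onenorm}, we get $Y'=O(1)$.

If infinitely many $Y$ were bad, then $D$ would tend to infinity with $Y$. A limit point of $y/D$ would have nonnegative entries, one-norm at most $1$ and Euclidean norm $1$. It would thus be a coordinate vector $\mathbf e_k$ with $k\leq i$. The corresponding limit of $u/D$ is $\mathbf e_k-\mathbf e_{i+1}$, which would lie in $\mathbb R\Lambda\cap\Z^d=\Lambda$. This is impossible, and the claim follows.

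Choose $J$ consecutive integers $Y$ that are not bad. Let $h_i\neq0$ be the coefficient of $t^{o_i}$ in $\Theta_i$. Far enough along the sequence, the coefficient of $t^{o_i+E_{i+1}(Y)}$ in $\Theta_{i+1}$ is $h_i(p_{i+1}-Y,\,\cdot\,)$ for each of these $Y$. If $i+1=d$, it is twice this value, by evenness. Since $h_i$ has complexity at most $J$, one of these coefficients is nonzero. Hence $\Theta_{i+1}\neq0$ and $o_{i+1}-o_i\leq2Yp_{i+1}$ for a bounded $Y$. This completes the induction.
\end{proof}

\begin{lemma}\label{lem:jordan}
There is $J_0=J_0(n,B)$ with the following property. Let $\Gamma\subset\SO(2n)$ be a finite group whose point stabilizers in $S^{2n-1}$ have order at most $B$, and let $z\in\C$. The elements of $\Gamma$ that have $z$ as an eigenvalue have altogether at most $J_0$ distinct eigenvalues.
\end{lemma}

\begin{proof}
By Jordan's theorem, $\Gamma$ has an abelian normal subgroup $A$ whose index $k$ is bounded in terms of $n$. The group $A$ acts on $\C^{2n}$ through $2n$ characters. The kernel of each fixes a point of the sphere, so it has order at most $B$. Hence at most $2nB$ elements of $A$ have the eigenvalue $z^k$. If $\gamma\in\Gamma$ has the eigenvalue $z$, then $\gamma^k$ is one of these elements. So the eigenvalues of all such $\gamma$ lie in a set of size at most $4n^2Bk$.
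\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Put $d=n-1$. Index the irreducible representations of $\SO(2n)$ by the sum $(x_0,x)\in\Z\times\Z^d$ of the highest weight and $(n-1,\dots,1,0)$. Up to normalization, the Casimir eigenvalue is $x_0^2+|x|^2$ minus a constant. Let $p_i=b_i+d-i$, and let $\mathcal B$ be as in Lemma~\ref{lem:corner}. By the branching law, $\widehat G_\tau$ consists of the $(x_0,x)$ with $x_0>p_1$ and $x\in\mathcal B$, and all multiplicities $[\tau:\pi]$ equal one.

Apply the Weyl character formula to each element of $\Gamma\cup\Gamma'$, differentiating numerator and denominator at singular elements. It shows that $n_\Gamma-n_{\Gamma'}$ is the restriction of a function
\[
g(x_0,x)=\sum_\zeta P_\zeta(x_0,x)\,\zeta_0^{x_0}\zeta_1^{x_1}\cdots\zeta_d^{x_d}
\]
on $\Z^n$. The sum is finite, each $P_\zeta$ is a polynomial of degree less than $n^2$, and $\zeta_0^{\pm1},\dots,\zeta_d^{\pm1}$ are the eigenvalues of an element of $\Gamma\cup\Gamma'$. Let $\bar x$ be $x$ with the sign of $x_d$ reversed, and write
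\[
g(x_0,x)+g(x_0,\bar x)=\sum_{z,m}x_0^mz^{x_0}\,h_{z,m}(x).
\]
Each $h_{z,m}$ is even in $x_d$. By Lemma~\ref{lem:jordan}, it involves at most $2J_0$ distinct numbers $\zeta_i$. So it has complexity at most $J=2n^2J_0$. Let $C_0$ be given by Lemma~\ref{lem:corner} for this $J$.

Since $\mathcal B$ is finite, a large value of $x_0^2+|x|^2$ determines $x_0$. The hypothesis on the spectra therefore gives
\[
\sum_{x\in\mathcal B}g(x_0,x)\,t^{|x|^2}=0\qquad\text{for all large }x_0.
\]
The box $\mathcal B$ is stable under $x\mapsto\bar x$, and the functions $x_0^mz^{x_0}$ are linearly independent on any half-line. Hence $\sum_{x\in\mathcal B}h_{z,m}(x)t^{|x|^2}=0$ for all $z$ and $m$. By Lemma~\ref{lem:corner} every $h_{z,m}$ vanishes, so
\[
g(x_0,x)+g(x_0,\bar x)=0\qquad\text{on }\Z^n.
\]

An irreducible representation of $\Ot(2n)$ restricts to $\SO(2n)$ either as $(x_0,x)$ with $x=\bar x$, or as $(x_0,x)\oplus(x_0,\bar x)$. This proves the first assertion. For odd $n$, the representations $(x_0,x)$ and $(x_0,\bar x)$ are dual. Then $g$ takes the same value on both, and this value must be zero.
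\end{proof}

\begin{corollary}
Let $\tau$ be as in Theorem~\ref{thm:generic} with $B=1$. Two spherical space forms of dimension $2n-1$ whose $\tau$-spectra agree outside a finite set are strongly isospectral. If one of them is a lens space, they are isometric.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:generic} and the Peter--Weyl theorem, $\Gamma$ and $\Gamma'$ meet each conjugacy class of $\Ot(2n)$ in the same number of elements. This is equivalent to strong isospectrality (see \cite{Pe95}). If $\Gamma$ is cyclic, a generator is conjugate to an element of $\Gamma'$, and this element generates $\Gamma'$ because the orders agree.
\end{proof}

\begin{remark}\label{rem:nontame}
Theorem~\ref{thm:generic} covers $K$-types with infinitely many non-tame eigenvalues. Take $n\geq4$ and $b_i=(n-i)k$. The box $\mathcal B$ has at least $k^{n-1}$ points with $x_d\geq0$, while $|x|^2$ takes only $O(k^2)$ values on it. As $k\to\infty$, arbitrarily many pairwise non-dual strings therefore share all their eigenvalues.
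\end{remark}

\end{document}
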